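\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\hX}{\widehat{X}}

\begin{document}
\title{Reductive group actions and algebraic spaces which are not schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field of characteristic $0$. We determine the $G$-varieties all of whose normal equivariant birational models, taken among separated algebraic spaces, are schemes. They are those of complexity $0$, and those of complexity $1$ for which no simple root is twisted, a condition which is read on the minimal parabolic subgroups. In every other case we construct a proper model which is not a scheme. For instance, a torus action has only schemes as models if and only if its complexity is at most $1$, and $\SL_2/H$, with $H$ finite, has this property if and only if $H$ is central.
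\end{abstract}

\section*{Introduction}
The theory of Luna and Vust (\cite{LV}) describes the normal varieties with an action of a connected reductive group $G$ in a given equivariant birational class. It becomes combinatorial when the complexity, that is, the codimension of a general orbit of a Borel subgroup, is $0$ (\cite{Kn1}) or $1$ (\cite{Ti1}). It rests on Sumihiro's theorem (\cite{Su}), according to which a normal $G$-variety is a union of $G$-stable quasi-projective open subsets.

Contractions and quotients lead out of the category of schemes, into that of algebraic spaces, or of Moishezon spaces over $\mathbb{C}$. One would like to know when a group action prevents this from happening, so that the Luna--Vust theory and Sumihiro's theorem apply to all normal models. For a torus with a dense orbit this is the case, by the work of Geraschenko and Satriano on toric stacks (\cite{GS}), and algebraic spaces of complexity $0$ were studied by Wedhorn (\cite{We}). On the other hand, Luna, Moser-Jauslin and Vust (\cite{LMV}) found Moishezon threefolds which are almost homogeneous under $\PGL_2$ and are not algebraic varieties. The best general result is local for the \'etale topology: it is the slice theorem of Alper, Hall and Rydh (\cite{AHR}). To our knowledge, the birational classes which contain only schemes had not been determined.

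We determine them here, in characteristic $0$. In the first part of the paper we attach to each simple root a birational class of $\SL_2$-varieties, as is customary in the study of Borel orbits (see \cite{Kn2}). In complexity $1$ we call the root twisted if this class is that of $\SL_2/H$ with $H$ finite and not central, or that of a family of quadric surfaces whose rulings are exchanged by monodromy. Theorem \ref{main} states that all normal models are schemes if and only if the complexity is $0$, or is $1$ and no simple root is twisted.

In the second part we prove that this condition is sufficient. The slice theorem provides an \'etale chart, and we show that this chart is generically obtained from a covering of the curve of Borel orbits (Proposition \ref{basechange}). In the absence of twisted roots, either this covering is trivial, or traces yield enough rational functions to embed a neighborhood of the point quasi-finitely in an affine space.

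In the third part we prove that the condition is necessary. We first make the varieties attached to parabolic subgroups appear at the boundary of a model. In complexity at least $2$ we can then use two classical constructions of algebraic spaces which are not schemes, due to Hironaka and Artin. For a twisted root we contract one ruling of a quadric bundle. We end with some applications. They show in particular that two homogeneous spaces of complexity $1$ with connected isotropy groups may behave differently.

\section{Models and twisted roots}\label{one}
Let $k$ be an algebraically closed field of characteristic $0$, $G$ a connected reductive group over $k$, $B$ a Borel subgroup and $T\subseteq B$ a maximal torus. Replacing $G$ by a finite covering, we assume that every line bundle on a normal $G$-variety can be linearized. A \emph{space} is an integral separated algebraic space of finite type over $k$, and a \emph{variety} is a space which is a scheme. We fix a $G$-variety, and denote by $K$ its function field.

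\begin{defi}
A model of $K$ is a normal space $X$ with an action of $G$ and an equivariant isomorphism $k(X)\simeq K$. A color of $X$ is a prime divisor which is stable under $B$ but not under $G$.
\end{defi}

\begin{question}\label{question}
For which $K$ is every model a scheme?
\end{question}

We collect the tools we need in Section \ref{recall}, and state the answer in Section \ref{twisted}.

\subsection{Recollections}\label{recall}
\begin{notation}
We denote by $K^{(B)}$ the group of nonzero $B$-eigenfunctions in $K$, and by $F=K^B$ the field of invariants. It is algebraically closed in $K$, since $B$ is connected. Its transcendence degree $c$ is the complexity. The valuation of a prime divisor $D$ is written $\nu_D$.
\end{notation}

We use freely Rosenlicht's theorem on generic quotients and equivariant resolution of singularities (\cite{Ko}), together with the following results.
\begin{enumerate}[(R1)]
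\item The largest open subscheme of a space contains all points of codimension at most $1$. A space which is quasi-finite over a scheme is a scheme (\cite{St}, Tags 0ADD and 03XX).
\item Every point of a normal $G$-variety has a $G$-stable quasi-projective neighborhood (\cite{Su}).
\item For every $G$-variety $Y$ there are a parabolic subgroup $P\supseteq B$, a reductive subgroup $L_0\subseteq P$, and a $P$-stable dense open subset of $Y$ isomorphic to $P/L_0\times Z$, where $P$ acts trivially on $Z$ (\cite{BLV}; see also \cite{Ti2}, \S4).
\item If an affine algebraic group $P$ acts on a space $X$, and $y\in X(k)$ has a reductive stabilizer $L_0$, there are an affine $L_0$-scheme $S$ of finite type, a fixed point $s\in S$, and an \'etale $P$-morphism $P\times^{L_0}S\to X$ sending $[1,s]$ to $y$ (\cite{AHR}).
\item Let $V$ be a smooth closed subvariety of a smooth projective variety $X$, and $q:V\to Y$ a morphism. Assume that $q$ is a $\PP^1$-bundle on whose fibers the conormal bundle of $V$ is ample, or that $V$ is a curve of negative self-intersection on a surface and $Y$ is a point. Then there is a birational morphism from $X$ to a proper normal space, which is an isomorphism outside $V$ and whose other fibers are those of $q$ (\cite{Ar}, Corollaries 6.11 and 6.12).
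\end{enumerate}

The next lemma is standard (see \cite{Kn1}).

\begin{lemma}\label{lift}
Let $D$ be a $G$-stable prime divisor of a model. Then $\nu_D(K^{(B)})=\ZZ$, and every $B$-eigenfunction in $k(D)$ is the restriction of an element of $K^{(B)}$.
\end{lemma}
\begin{proof}
By (R1) and (R2) we may assume that the model carries an ample linearized line bundle. Its ring of sections $A$ is a rational $G$-module, filtered by the order of vanishing along $D$. By complete reducibility, $B$-eigenvectors in the graded pieces lift to $B$-eigenvectors in $A$. In large degree the pieces of order $0$ and $1$ are nonzero, which gives the first assertion. The Lie--Kolchin theorem, applied to the space of denominators, shows that an eigenfunction on $D$ is a quotient of two eigenvectors of the same degree in the piece of order $0$. This gives the second one.
\end{proof}

\begin{notation}
When $c=1$, we denote by $C$ the smooth projective curve with function field $F$, and by $\rho:X\dashrightarrow C$ the rational quotient of any model. A prime divisor $D$ is \emph{horizontal} if $\nu_D$ is trivial on $F$. Otherwise $\nu_D$ is centered at a point $p\in C$, and $D$ is \emph{vertical over} $p$. Vertical divisors are $B$-stable.
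\end{notation}

\begin{lemma}\label{indet}
Let $z$ be a point, closed or not, of a normal space whose function field contains $k(C)$. Then $\rho$ is defined at $z$ if and only if some nonconstant element of $k(C)$ is regular at $z$. If $\rho$ is not defined at $z$, then for each $p\in C$ some divisor vertical over $p$ contains $z$.
\end{lemma}
\begin{proof}
If $t\in k(C)\setminus k$ is regular at $z$, then by normality so is the integral closure of $k[t]$ in $k(C)$, and thus $\rho$ is defined at $z$. The converse is clear. For the last assertion, take $t$ with $p$ as its only pole.
\end{proof}

\subsection{Twisted roots}\label{twisted}
Assume that $c=1$. For a simple root $\alpha$, let $P_\alpha\supset B$ be the corresponding minimal parabolic subgroup and $R_\alpha$ its radical. The group $P_\alpha/R_\alpha$ is a quotient of $\SL_2$. Thus $K^{R_\alpha}$ is the function field of an $\SL_2$-variety $\Phi_\alpha$, which is defined up to birational equivalence and whose field of Borel invariants is $F$. We denote by $T_1$ the diagonal torus of $\SL_2$.

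\begin{prop}\label{types}
The variety $\Phi_\alpha$ is equivariantly birational to one of the following:
\begin{enumerate}[(a)]
\item $\SL_2/H$, with $H$ central;
\item $\SL_2/H\times C$, with $\dim H>0$;
\item $\SL_2/H$, with $H$ finite and not central;
\item $(\SL_2/T_1\times\widetilde C)/W$, where $\widetilde C\to C$ is an irreducible double covering and the Weyl group $W=\ZZ/2\ZZ$ acts nontrivially on both factors.
\end{enumerate}
\end{prop}
\begin{proof}
An orbit of dimension $3$ has complexity $1$. So if the general orbits have dimension $3$, one of them is dense, and we are in case (a) or (c). Otherwise a Borel subgroup has a dense orbit in each $\SL_2$-orbit, so that $F$ is the field of $\SL_2$-invariants. A subgroup of positive dimension of $\SL_2$ is conjugate to $\SL_2$, to a Borel subgroup, to $T_1$, to $N(T_1)$, or to some $\mathbb{G}_a\rtimes\mu_m$. Hence the stabilizers are conjugate to a fixed group $H$ on a dense open subset. Over the generic point of $C$, the variety $\Phi_\alpha$ is then the twist of $\SL_2/H$ by a torsor under $N(H)/H$. This group is trivial or isomorphic to $\mathbb{G}_m$, unless $H=T_1$. The torsor is therefore trivial, except in case (d).
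\end{proof}

\begin{defi}
The simple root $\alpha$ is twisted if $\Phi_\alpha$ is of type (c) or (d).
\end{defi}

Here is the answer to Question \ref{question}.

\begin{thm}\label{main}
The following conditions are equivalent:
\begin{enumerate}[(i)]
\item Every model of $K$ is a scheme.
\item Every proper model of $K$ is a scheme.
\item Either $c=0$, or $c=1$ and no simple root is twisted.
\end{enumerate}
\end{thm}

It is clear that $(i)$ implies $(ii)$. We prove that $(iii)$ implies $(i)$ in Section \ref{two}, and that $(ii)$ implies $(iii)$ in Section \ref{three}. In Section \ref{two}, the absence of twisted roots is used only through the following lemma.

\begin{lemma}\label{colors}
Assume that $c=1$ and that no simple root is twisted. Let $D$ be a $B$-stable prime divisor of a model.
\begin{enumerate}
\item If $D$ is horizontal, then $F$ is algebraically closed in $k(D)$.
\item If $D$ is a vertical color, then $C\simeq\PP^1$ and $\nu_D(F^*)=\ZZ$.
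\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $D$ is horizontal and $G$-stable. An element of $k(D)$ which is algebraic over $F$ is $B$-invariant, so it belongs to $F$ by Lemma \ref{lift}.

Now let $D$ be a color. Since the groups $P_\alpha$ and $B$ generate $G$, some $P_\alpha$ does not preserve $D$. There is a $P_\alpha$-stable dense open subset $X^\circ$ of the model with a smooth equivariant surjection $X^\circ\to\Phi^\circ$ whose fibers are the $R_\alpha$-orbits. We may take $\Phi^\circ=\SL_2/H$ in case (a), and $\Phi^\circ=\SL_2/H\times C^\circ$, with $C^\circ$ open in $C$, in case (b). The divisor $D$ meets $X^\circ$, where it is the preimage of a color $\overline D$ of $\Phi^\circ$.

In case (a), $\overline D$ is a fiber of the smooth morphism $\SL_2/H\to\PP^1=C$. So $D$ is vertical and $\nu_D(F^*)=\ZZ$. In case (b), $\overline D$ is the product of $C^\circ$ by a color of $\SL_2/H$. So $D$ is horizontal, and the general fibers of $D\dashrightarrow C$ are irreducible because $R_\alpha$ is connected.
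\end{proof}

\section{Models which are schemes}\label{two}
In this section we assume condition $(iii)$ of Theorem \ref{main}. We fix a model $X$ and a $G$-orbit $Y\subseteq X$. The largest open subscheme of $X$ is $G$-stable and dense. So it is enough to show that it contains one point of $Y$, and we may assume that $Y$ is not dense. We build an \'etale chart at a point $y\in Y$ in Section \ref{chart}. In Sections \ref{regular} and \ref{irregular} we conclude, according to whether $\rho$ is defined at $y$ or not.

\subsection{An \'etale chart}\label{chart}
Let $Y_0=P/L_0\times Z$ be an open subset of $Y$ as in (R3), and $y\in Y_0$ a point with stabilizer $L_0$. If $c=1$ and $\rho$ restricts to a nonconstant rational map on $Y$, we choose $y$ so that $\rho$ is defined at $y$ and $\rho|_Y$ is smooth at $y$. This is possible after replacing $L_0$ by a conjugate in $P$.

We apply (R4). The scheme $S$ is normal, and we replace it by the component containing $s$. We obtain a normal affine $P$-variety $X'=P\times^{L_0}S$, a point $y'=[1,s]$, and an \'etale $P$-morphism $u:X'\to X$ with $u(y')=y$. We put $K'=k(X')$ and $F'=K'^B$. The field $F'$ is a finite extension of $F$, because the minimal polynomial over $K$ of an invariant has invariant coefficients.

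\begin{lemma}\label{orbit}
The component $Y'$ of $u^{-1}(Y_0)$ containing $y'$ is of the form $Y_0\times_ZZ'$, where $Z'\to Z$ is \'etale and $P$ acts trivially on $Z'$. If $Z$ is not a point, then $X'$ carries a nonconstant regular $P$-invariant function.
\end{lemma}
\begin{proof}
Write $Y'=P\times^{L_0}Z'$, where $Z'$ is the component of $S\cap u^{-1}(Y_0)$ containing $s$. The morphism $Z'\to Z$ is smooth of relative dimension $0$, and it is $L_0$-invariant. An automorphism of a connected separated \'etale $Z$-scheme which fixes a closed point is the identity. So $L_0$ acts trivially on $Z'$. The \'etale morphism $Y'\to Y_0\times_ZZ'$ is then bijective, which proves the first assertion. The second one holds because the $L_0$-invariant functions on $S$ separate the fixed points.
\end{proof}

Let $\hX\to X$ be a proper birational $G$-morphism of models, and $D\subseteq\hX$ a $G$-stable prime divisor dominating $\overline Y$. The normalized blow-up of $\overline Y$ provides an example. The space $\hX'=\hX\times_XX'$ is normal, and is \'etale over $\hX$. The part $D^\circ$ of $D$ lying over $Y$ is flat over $Y$, by homogeneity. We denote by $D'$ the closure in $\hX'$ of a component of $D^\circ\times_YY'$. This is a prime divisor which dominates $\overline{Y'}$, and $\nu_{D'}$ restricts to $\nu_D$ on $K$. By Lemma \ref{orbit},
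\begin{equation}\label{residue}
k(D')=k(D)\cdot k(Z').
\end{equation}

\begin{lemma}\label{weights}
For every $f\in K'^{(B)}$ there is $g\in K^{(B)}$ of the same weight with $\nu_D(g)=\nu_{D'}(f)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lift} we may multiply $f$ by an element of $K^{(B)}$ and assume that $\nu_{D'}(f)=0$. By (\ref{residue}), the field $k(D')$ has a basis over $k(D)$ consisting of $B$-invariants. A nonzero coordinate of $f|_{D'}$ in this basis is an eigenfunction on $D$ of the same weight as $f$. We lift it by Lemma \ref{lift}.
\end{proof}

\begin{prop}\label{basechange}
One has $K'=K\otimes_FF'$. If $F'=F$, then $u$ is an open immersion.
\end{prop}
\begin{proof}
Let $x'$ be a general point of $X'$, and $x=u(x')$. Passing to the generic quotients by $B$, one sees that
$$[K':K]=[F':F]\cdot[B_x:B_{x'}].$$
Let $U$ be the unipotent radical of $B$. Unipotent groups being connected, the groups $B_x$ and $B_{x'}$ have the same intersection with $U$. Their images in $B/U$ are the generic stabilizers of this torus for its actions on $K^U$ and $K'^U$. These are the kernels of the actions, that is, the common kernels of the weights of $K^{(B)}$ and of $K'^{(B)}$. They coincide by Lemma \ref{weights}. Hence $[K':K]=[F':F]$. Since $F$ is algebraically closed in $K$, the first assertion follows. The second one holds because a separated birational \'etale morphism is an open immersion.
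\end{proof}

If $c=0$, then $F'=F=k$ and we are done. From now on $c=1$. We denote by $C'\to C$ the covering of smooth projective curves defined by $F'$, and by $\rho'$ the rational map to $C'$. By Lemma \ref{indet}, and because regularity of a function can be tested in an \'etale chart, $\rho'$ is defined at a point of $X'$ if and only if $\rho$ is defined at its image in $X$. The same is true for $\hX'\to\hX$.

\subsection{The quotient map is defined at $y$}\label{regular}
We put $p=\rho(y)$ and $p'=\rho'(y')$, and fix a uniformizer $t\in F$ at $p$.

\begin{lemma}\label{unram}
The covering $C'\to C$ is unramified at $p'$.
\end{lemma}
\begin{proof}
If $\rho$ is not constant on $Y$, then $Y'\dashrightarrow C$ is smooth at $y'$ by the choice of $y$, and it factors through $C'$. This gives the result in that case. If $\rho$ is constant on $Y$, take $D$ and $D'$ as above. They are vertical over $p$ and $p'$. By Lemma \ref{weights} for the weight $0$, we have $\nu_{D'}(F'^*)=\nu_D(F^*)$, so the ramification index is $1$.
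\end{proof}

\begin{lemma}\label{integral}
Let $a\in k[X']$, and let $D\subseteq X$ be a horizontal prime divisor containing $y$. Then $a$ has nonnegative value for every extension of $\nu_D$ to $K'$.
\end{lemma}
\begin{proof}
The function $a$ lies in a finite-dimensional $B$-submodule of $K'$. So each coefficient of its characteristic polynomial over $K$ lies in a finite-dimensional $B$-submodule of $K$, and has poles only along $B$-stable divisors. This proves the lemma if $D$ is not $B$-stable.

If $D$ is $B$-stable, then $k(D)\otimes_FF'$ is a field by Lemma \ref{colors}. In view of Proposition \ref{basechange}, the valuation $\nu_D$ has a single extension to $K'$. It must be the valuation of a component of $u^{-1}(D)$, and $a$ is regular on $X'$.
\end{proof}

\begin{prop}\label{trace}
The point $y$ has an open neighborhood in $X$ which is a scheme.
\end{prop}
\begin{proof}
Let $\OO$ be the henselian local ring of $X$ at $y$, which is also that of $X'$ at $y'$. It is a normal domain. We denote by $\mathfrak m$ its maximal ideal and by $\Omega$ an algebraic closure of its fraction field. Let $\sigma_0,\dots,\sigma_r$ be the $K$-embeddings of $K'$ in $\Omega$, where $\sigma_0$ is the natural one. By Proposition \ref{basechange}, they restrict to the distinct $F$-embeddings of $F'$.

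Fix $a\in k[X']$ and an integer $N>0$. Choose $w\in F'$ congruent to $1$ modulo $t^2$ at $p'$, and vanishing to order at least $N$ at the other points of $C'$ above $p$. Then
$$\operatorname{Tr}_{K'/K}(wa)=wa+b,\qquad b=\sum_{i\geqslant1}\sigma_i(wa).$$
We claim that $b\in t^2\OO$ when $N$ is large. Since $b$ lies in the fraction field of $\OO$, we can check this at each prime of height $1$. Let $v$ be the valuation of such a prime, extended to $\Omega$. It induces on $K$ the valuation of a prime divisor $D$ containing $y$, which is either horizontal or vertical over $p$.

If $D$ is horizontal, then $v(t)=v(\sigma_i(w))=0$, and $v(\sigma_i(a))\geqslant0$ by Lemma \ref{integral}. If $D$ is vertical, each $v\circ\sigma_i$ is centered at a point of $C'$ above $p$. The number of indices giving a fixed point is its ramification index. So, by Lemma \ref{unram}, only $i=0$ gives $p'$. Hence $v(\sigma_i(wa))\geqslant2v(t)$ for $i\geqslant1$ and $N$ large. Only finitely many primes are of this second kind, and the claim follows.

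Thus every $a\in k[X']$ is congruent modulo $\mathfrak m^2$ to an element of $K$ which is regular at $y$. Finitely many such elements generate $\mathfrak m$. They define a morphism from an open neighborhood of $y$ in $X$ to an affine space, which is unramified at $y$, hence quasi-finite near $y$. We conclude by (R1).
\end{proof}

\subsection{The quotient map is not defined at $y$}\label{irregular}
In this case $X'$ has no nonconstant regular $B$-invariant function, by Lemma \ref{indet}. So $Z$ and $Z'$ are points, by Lemma \ref{orbit}. Together with Proposition \ref{basechange}, the next result completes the proof that $(iii)$ implies $(i)$.

\begin{prop}\label{degree}
One has $F'=F$.
\end{prop}
\begin{proof}
Let $\pi:\hX\to X$ be given by Lemma \ref{graph} below, and let $I\subseteq\hX$ be the indeterminacy locus of $\rho$. It is closed and $B$-stable, and it contains no $G$-orbit.

Assume first that $I$ does not meet $\pi^{-1}(y)$. This fiber is connected, and $\pi_*\OO_{\hX}=\OO_X$. If $\rho$ were constant on it, a nonconstant element of $F$ would be regular at $y$, which is excluded. So $\rho$ is nonconstant on some irreducible component of $\pi^{-1}(Y)$. After blowing up the closure of this component and normalizing, we get a horizontal $G$-stable prime divisor $D$ which dominates $\overline Y$. The associated divisor $D'$ is horizontal too, and $k(D')=k(D)$ by (\ref{residue}). Thus $F'$ embeds in $k(D)$ over $F$, and $F'=F$ by Lemma \ref{colors}.

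Assume now that there is a closed point $z\in I\cap\pi^{-1}(y)$. It lifts to a point $z'\in\hX'$, at which $\rho'$ is not defined. Choose a point $z_0$ of $Gz\setminus I$ and put $p_0=\rho(z_0)$. A vertical divisor containing $z_0$ lies over $p_0$. Hence every divisor which contains $z$ and is vertical over a point $p\neq p_0$ is a color.

Let $p'\in C'$ be a point above some $p\neq p_0$. By Lemma \ref{indet}, there is a prime divisor $D'\subseteq\hX'$ which contains $z'$ and is vertical over $p'$. The closure $D$ of its image in $\hX$ contains $z$ and is vertical over $p$, so it is a color. By Lemma \ref{colors}, we have $C\simeq\PP^1$, and a uniformizer at $p$ vanishes to order $1$ along $D$. As $\hX'\to\hX$ is \'etale, it also vanishes to order $1$ along $D'$, and therefore at $p'$.

The connected covering $C'\to\PP^1$ is thus unramified over the affine line $\PP^1\setminus\{p_0\}$. In characteristic $0$, it has degree $1$.
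\end{proof}

\begin{lemma}\label{graph}
There is a proper birational $G$-morphism of models $\hX\to X$ such that the indeterminacy locus of $\rho$ on $\hX$ contains no $G$-orbit.
\end{lemma}
\begin{proof}
Write a nonconstant element of $F$ as $s_0/s_1$, where $s_0$ and $s_1$ are sections of a linearized line bundle on a $G$-stable dense open subscheme of $X$. Let $M$ be the finite-dimensional $G$-module which they generate, and let $\hX$ be the normalization of the graph of $X\dashrightarrow\PP(M^*)$. The $G$-translates of $s_0$ and $s_1$ have no common zero on $\hX$. So every orbit contains a point at which $s_0/s_1$ or $s_1/s_0$ is regular, and Lemma \ref{indet} applies.
\end{proof}

\section{Models which are not schemes}\label{three}
We now construct a proper model which is not a scheme whenever condition $(iii)$ fails. After a preparation in Section \ref{limits}, we treat the case $c\geqslant2$ in Section \ref{large} and the case of a twisted root in Section \ref{contraction}. Section \ref{applications} contains consequences of Theorem \ref{main}.

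\subsection{Quotients as boundary strata}\label{limits}
The following proposition is a variant of the localization of spherical varieties (see \cite{Kn3}). For $P=B$ it amounts to Akhiezer's theorem on modality and complexity (\cite{Ak}).

\begin{prop}\label{local}
Let $P\supseteq B$ be a parabolic subgroup, with radical $R$ and Levi subgroup $L\supseteq T$. Let $R^-$ be the radical of the opposite parabolic subgroup, and $\Phi_0$ a normal projective $L$-variety with function field $K^R$. Then there are a smooth projective model $X$ of $K$, a smooth closed $L$-stable subvariety $\Phi\subseteq X$ fixed pointwise by $R^-$, and a birational $L$-morphism $\Phi\to\Phi_0$.
\end{prop}
\begin{proof}
Let $X_0$ be a smooth projective model, and embed $\Phi_0$ equivariantly in a projective space which it spans. The $P$-equivariant rational map $X_0\dashrightarrow\Phi_0$ is given by a $P$-stable space $M_0$ of sections of a linearized line bundle, on which $R$ acts by scalars. Let $M$ be the $G$-module generated by $M_0$. Let $X$ be a smooth projective model on which the rational map to $\PP(M^*)$ becomes a morphism $\psi$.

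Choose a one-parameter subgroup $\lambda$ of the connected center $A$ of $L$, with positive weights on the Lie algebra of $R_u(P)$, and general enough to have the same fixed points on $X$ as $A$. By \cite{BB}, there is a smooth component $\Phi$ of this fixed locus along which the normal weights are positive, and
$$r(x)=\lim_{t\to0}\lambda(t)x$$
defines a retraction onto $\Phi$ of a dense open subset of $X$. The subvariety $\Phi$ is $L$-stable. It is fixed by $A$. It is also fixed by the unipotent radical of $R^-$, because the weights of $\lambda$ are negative on the Lie algebra of this group and nonnegative on $T_xX$ for $x\in\Phi$.

The map $r$ is $R$-invariant, so it identifies $k(\Phi)$ with a subfield of $K^R$. On the other hand, $M_0$ is the subspace of $M$ of highest $\lambda$-weight. So $\psi\circ r$ is the composite of $\psi$ with the projection onto $\PP(M_0^*)$, that is, the given map to $\Phi_0$. Hence $k(\Phi)=K^R$, and $\psi$ maps $\Phi$ birationally onto $\Phi_0$.
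\end{proof}

\subsection{Complexity at least two}\label{large}
\begin{prop}
If $c\geqslant2$, then $K$ has a proper model which is not a scheme.
\end{prop}
\begin{proof}
Apply Proposition \ref{local} with $P=B$. The variety $\Phi$ has dimension $c$ and is fixed by the opposite Borel subgroup $B^-$. On a dense open subset $\Phi^\circ$, the stabilizer in $G$ is a constant parabolic subgroup $Q$. The morphism $G/Q\times\Phi^\circ\to X$ is injective, because $B^-$ has a single fixed point in $G/Q$. After shrinking $\Phi^\circ$ it is an immersion.

Assume first that $c\geqslant3$, or that this immersion is not open. We follow Hironaka (see \cite{Ha}, Appendix B, Example 3.4.2). Choose an irreducible curve $N\subseteq\Phi^\circ$ with a node $o$. Let $Z$ be the closure of $G/Q\times N$, and $Z_0=G/Q\times\{o\}$. Then $Z$ has codimension at least $2$ in $X$. After equivariant blow-ups away from the closed orbit $Z_0$, we may assume that $Z\setminus Z_0$ is smooth.

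Order the two branches $Z_1$, $Z_2$ of $Z$ along $Z_0$. Outside $Z_0$, blow up $Z$. \'Etale locally along $Z_0$, blow up $Z_1$ and then the strict transform of $Z_2$. These modifications glue to a smooth proper space $\hX$. The group $G$ acts on it, since it preserves the order of the branches and the construction commutes with smooth base change.

Over a point of $Z_0$, the fiber of the first blow-up is a projective space, which meets the second center in one point. Let $\ell$ be the strict transform of a line through that point. The exceptional divisors satisfy $E_1\cdot\ell=-1$ and $E_2\cdot\ell=1$. \'Etale locally on $X$, a line bundle on $\hX$ has the form $\OO(a_1E_1+a_2E_2)$. Its degree on the lines in the fibers over the connected set $Z\setminus Z_0$ is constant, so $a_1=a_2$. Every line bundle on $\hX$ therefore has degree $0$ on $\ell$. If $\hX$ were a scheme, the complement of an affine open subset meeting $\ell$ would be a divisor of positive degree on $\ell$.

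In the remaining case, $X$ is birational to $G/Q\times\Phi$, where $\Phi$ is a smooth projective surface with trivial action. It is enough to find a proper normal space birational to $\Phi$ which is not a scheme. We adapt the classical contraction of a blown-up plane cubic. Let $\Gamma\subseteq\Phi$ be a smooth ample curve whose genus exceeds the dimension of $\operatorname{Pic}^0(\Phi)$. The group of $k$-points of a nonzero abelian variety has infinite rank (\cite{FJ}), and the N\'eron--Severi group of $\Phi$ is finitely generated. So the cokernel of $\operatorname{Pic}(\Phi)\to\operatorname{Pic}(\Gamma)$ has infinite rank. Choose more than $\Gamma^2$ points of $\Gamma$ whose classes in this cokernel are linearly independent. Blow them up, and contract the strict transform $\Gamma'$ of $\Gamma$ by (R5). If the image of $\Gamma'$ had an affine neighborhood, the complement of this neighborhood would contain a curve disjoint from $\Gamma'$. The image of that curve in $\Phi$ would meet $\Gamma$, and only at the chosen points. This contradicts their independence.
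\end{proof}

\subsection{The contraction attached to a twisted root}\label{contraction}
We assume here that $c=1$ and that $\alpha$ is a twisted simple root. We identify $\SL_2/T_1$ with the complement of the diagonal in $\PP^1\times\PP^1$. The Borel subgroup fixing $\infty$ preserves exactly two curves in it. They are disjoint, and are obtained by setting one of the coordinates equal to $\infty$. We call them $\Delta_1$ and $\Delta_2$.

\begin{lemma}\label{threefold}
There are a normal projective $\SL_2$-variety $\Phi_0$ with function field $K^{R_\alpha}$, and an orbit $\Sigma\simeq\SL_2/T_1$ of codimension $1$ in $\Phi_0$, such that every color of $\Phi_0$ contains $\Delta_1$.
\end{lemma}
\begin{proof}
In case (d), take for $\Sigma$ a general orbit. There is only one color, because $\widetilde C$ is irreducible, and it contains both $\Delta_1$ and $\Delta_2$.

In case (c), we may assume that $H$ contains the center. Indeed, if $\Phi_0$ is a solution for $\pm H$, its normalization in $k(\SL_2/H)$ is a solution for $H$: it is bijective over $\Sigma$, since $-1\in T_1$, and the colors correspond to each other. So the open orbit is $\PGL_2/\Gamma$, where $\Gamma$ is finite and nontrivial.

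Choose distinct points $p_1,p_2,p_3\in\PP^1$ such that $p_3$ has trivial stabilizer in $\Gamma$. Embed $\PGL_2$ in $(\PP^1)^3$ by $g\mapsto(gp_1,gp_2,gp_3)$, and put
$$\Sigma=\{x_1=x_2\neq x_3\},\qquad\Delta_1=\Sigma\cap\{x_1=\infty\}.$$
For $p\in\PP^1$, the map $g\mapsto gp$ extends to $\Sigma$. It equals $x_1$ there if $p\neq p_3$, and $x_3$ if $p=p_3$. So the valuation $\nu_\Sigma$ determines $p_3$, and it has trivial stabilizer for the right action of $\Gamma$.

Let $\Phi_1$ be a normal projective $(\PGL_2\times\Gamma)$-equivariant compactification of $\PGL_2$ dominating $(\PP^1)^3$, and put $\Phi_0=\Phi_1/\Gamma$. The open subset $\PGL_2\cup\Sigma$ lifts to $\Phi_1$, and $\Sigma$ maps isomorphically onto an orbit of $\Phi_0$. Each color of $\Phi_0$ is the closure of the image of a divisor $\{gp=\infty\}$, where $p$ is determined up to $\Gamma$. As $\Gamma$ moves $p_3$, we can always take $p\neq p_3$. The closure of this divisor then contains $\Delta_1$.
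\end{proof}

We apply Proposition \ref{local} to $P_\alpha$ and $\Phi_0$. The morphism $\Phi\to\Phi_0$ is an isomorphism over an $L$-stable open subset containing $\Sigma$. So we view $\Sigma$ as an orbit in $\Phi\subseteq X$, and every color of $\Phi$ contains $\Delta_1$. Let $x\in\Sigma$ be a point fixed by $T$.

\begin{lemma}\label{induced}
There are a parabolic subgroup $Q\supseteq L$ and a surjection $Q\to\PGL_2$ such that the orbit $Gx$ is isomorphic to $G\times^Q\Sigma$.
\end{lemma}
\begin{proof}
Let $H$ be the stabilizer of $x$ in $G$. One has $H\cap L=T$, and every negative root other than $-\alpha$ is a root of $H$. Let $\gamma$ be a positive root of $H$. If $\gamma-\alpha$ were a root of $G$, then $\alpha=\gamma+(\alpha-\gamma)$ would be a root of $H$. If $\gamma+\alpha$ were a root of $G$, then $-\alpha=\gamma+(-\alpha-\gamma)$ would be a root of $H$. Both are impossible, so $\gamma$ is strongly orthogonal to $\alpha$.

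It follows that $\operatorname{Lie}(H)+\operatorname{Lie}(L)$ is the Lie algebra of a parabolic subgroup $Q$, and that $\{\pm\alpha\}$ is an irreducible component of the root system of its Levi subgroup. We thus get a surjection $Q\to\PGL_2$, and $H^0$ is the preimage of a maximal torus. The group $H$ normalizes $R_u(H^0)=R_u(Q)$, so it is contained in $Q$. Finally $Q=H^0L$ and $H\cap L=T$, whence $H=H^0$.
\end{proof}

\begin{prop}
The field $K$ has a proper model which is not a scheme.
\end{prop}
\begin{proof}
The smooth projective variety $V=G\times^Q(\PP^1\times\PP^1)$ is the union of $Gx$ and of a closed orbit $\partial V$ of codimension $1$. An equivariant rational map from $V$ to a projective variety is therefore a morphism. In particular $\overline{Gx}\setminus Gx$ is a single closed orbit. After equivariant blow-ups above it, we obtain a smooth projective model $X_1$ in which the closure of $Gx$ is smooth and has a divisor as its boundary. The birational morphism from $V$ to this closure is then finite, hence an isomorphism. So $V\subseteq X_1$.

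Let $q:V\to G\times^Q\PP^1$ be the projection which contracts $\Delta_2$. It is a $\PP^1$-bundle, and $\partial V$ is a section. Blowing up $\partial V$ in $X_1$ leaves $V$ unchanged and tensors its conormal bundle by $\OO_V(\partial V)$. Repeating this operation, we may assume that the conormal bundle is ample on the fibers of $q$.

Let $f:X_1\to X_2$ be the contraction given by (R5). The group $G$ permutes the fibers of $f$. So the image of the graph of the action in $G\times X_2\times X_2$ is proper and bijective over the normal space $G\times X_2$. It is therefore the graph of an action, and $X_2$ is a proper model of $K$.

Suppose that $X_2$ is a scheme. By (R2), the orbit $f(V)$ has a $G$-stable neighborhood $X_2^\circ$ with a very ample linearized line bundle $\mathcal A$. On $\overline\Sigma=\PP^1\times\PP^1$, the sections of $\mathcal A$ restrict to a nonzero $L$-module of sections which are pulled back from an ample bundle on $q(\overline\Sigma)=\PP^1$. By complete reducibility, $\mathcal A$ has a section $s$ which is an eigenvector of $B\cap L$ and does not vanish identically on $\Sigma$. Its zero set in $\Sigma$ is then exactly $\Delta_2$.

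Let $\Phi^\circ$ be an $L$-stable open neighborhood of $\Sigma$ in $\Phi$, over which $X_1\to X$ is an isomorphism and which $f$ maps into $X_2^\circ$. The zero divisor of $s$ on $\Phi^\circ$ is stable under $B\cap L$, and one of its components contains $\Delta_2$. This component does not contain $\Sigma$, so it is a color. It therefore contains $\Delta_1$, on which $s$ does not vanish. This is a contradiction.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\subsection{Applications}\label{applications}
\begin{cor}
Under condition $(iii)$ of Theorem \ref{main}, every model of $K$ is a union of $G$-stable quasi-projective open subschemes. This holds in particular if $c=0$. If $G$ is a torus, it holds if and only if the general orbits have codimension at most $1$.
\end{cor}
\begin{proof}
Combine Theorem \ref{main} with (R2). A torus has no roots.
\end{proof}

\begin{cor}
Let $H$ be a finite subgroup of $\SL_2$. The homogeneous space $\SL_2/H$ has a normal equivariant compactification which is an algebraic space but not a scheme if and only if $H$ is not central.
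\end{cor}
\begin{proof}
Here $c=1$, there is one simple root $\alpha$, and $\Phi_\alpha=\SL_2/H$.
\end{proof}

Twisted roots also occur when the isotropy group is connected. If a subgroup $H\subseteq G$ has a dense orbit in $G/P_\alpha$ with finite stabilizer, then $G/H$ has complexity $1$. In that case $\alpha$ is twisted if and only if this stabilizer acts nontrivially on the corresponding fiber of $G/B\to G/P_\alpha$.

\begin{cor}
Every model of $\SL_3/T$ is a scheme. The homogeneous space $\mathrm{Sp}_4/\SL_2$, where $\SL_2$ is embedded by its action on binary cubics, has a proper model which is not a scheme.
\end{cor}
\begin{proof}
The torus $T$ has a dense orbit in $\PP^2$ and in its dual, and the stabilizer is the center of $\SL_3$. So neither simple root is twisted. In the second case, take $G/P_\alpha=\PP^3$. The line spanned by $v=x^3+y^3$ has a dense $\SL_2$-orbit. It is fixed by $\operatorname{diag}(\omega,\omega^{-1})$, where $\omega$ is a primitive cube root of unity. This element acts nontrivially on the fiber $\PP(v^\perp/v)$, since $v^\perp/v$ has the basis $x^2y$, $xy^2$.
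\end{proof}

\begin{rem}
Theorem \ref{main} is about normal models. The spaces obtained above by contraction may be singular, and we do not determine when all smooth models are schemes. The answer to that question is different, as the trivial action on a surface shows. Our proofs also use the characteristic $0$ assumption in an essential way, notably in (R4) and in Proposition \ref{degree}.
\end{rem}

\begin{thebibliography}{AHR20}
\bibitem[Akh88]{Ak} D.~N. Akhiezer, On modality and complexity of actions of reductive groups, \emph{Russian Math. Surveys} 43 (1988).
\bibitem[AHR20]{AHR} J.~Alper, J.~Hall and D.~Rydh, A Luna \'etale slice theorem for algebraic stacks, \emph{Ann. of Math.} 191 (2020), 675--738.
\bibitem[Art70]{Ar} M.~Artin, Algebraization of formal moduli II. Existence of modifications, \emph{Ann. of Math.} 91 (1970), 88--135.
\bibitem[BB73]{BB} A.~Bia{\l}ynicki-Birula, Some theorems on actions of algebraic groups, \emph{Ann. of Math.} 98 (1973), 480--497.
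\bibitem[BLV86]{BLV} M.~Brion, D.~Luna and Th.~Vust, Espaces homog\`enes sph\'eriques, \emph{Invent. Math.} 84 (1986), 617--632.
\bibitem[FJ74]{FJ} G.~Frey and M.~Jarden, Approximation theory and the rank of abelian varieties over large algebraic fields, \emph{Proc. London Math. Soc.} 28 (1974), 112--128.
\bibitem[GS15]{GS} A.~Geraschenko and M.~Satriano, Toric stacks II: intrinsic characterization of toric stacks, \emph{Trans. Amer. Math. Soc.} 367 (2015), 1073--1094.
\bibitem[Har77]{Ha} R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.
\bibitem[Kno91]{Kn1} F.~Knop, The Luna--Vust theory of spherical embeddings, in \emph{Proceedings of the Hyderabad Conference on Algebraic Groups}, Manoj Prakashan, 1991, 225--249.
\bibitem[Kno95]{Kn2} F.~Knop, On the set of orbits for a Borel subgroup, \emph{Comment. Math. Helv.} 70 (1995), 285--309.
\bibitem[Kno14]{Kn3} F.~Knop, Localization of spherical varieties, \emph{Algebra Number Theory} 8 (2014), 703--728.
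\bibitem[Kol07]{Ko} J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Princeton University Press, 2007.
\bibitem[LMV89]{LMV} D.~Luna, L.~Moser-Jauslin and Th.~Vust, Almost homogeneous Artin--Moi\v{s}ezon varieties under the action of $\mathrm{PSL}_2(\mathbb{C})$, in \emph{Topological methods in algebraic transformation groups}, Birkh\"auser, 1989, 107--115.
\bibitem[LV83]{LV} D.~Luna and Th.~Vust, Plongements d'espaces homog\`enes, \emph{Comment. Math. Helv.} 58 (1983), 186--245.
\bibitem[Sta]{St} \emph{The Stacks project}, \texttt{stacks.math.columbia.edu}.
\bibitem[Sum74]{Su} H.~Sumihiro, Equivariant completion, \emph{J. Math. Kyoto Univ.} 14 (1974), 1--28.
\bibitem[Tim97]{Ti1} D.~A. Timashev, Classification of $G$-varieties of complexity $1$, \emph{Izv. Math.} 61 (1997), 363--397.
\bibitem[Tim11]{Ti2} D.~A. Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Springer, 2011.
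\bibitem[Wed18]{We} T.~Wedhorn, Spherical spaces, \emph{Ann. Inst. Fourier} 68 (2018), 229--256.
\end{thebibliography}

\end{document}
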